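# Enumeration of ad-nilpotent $\mathfrak b$-ideals and their chains: a uniform formula and lattice paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one formula, valid for every complex simple Lie algebra, for the number of ad-nilpotent ideals of a Borel subalgebra with prescribed class of nilpotence. It extends to geometric chains of ideals of any length. In the classical types we also find the joint distribution of class and number of generators, and explicit bijections with lattice paths.

## §1 Introduction

This paper strengthens the enumeration of ad-nilpotent ideals by class of nilpotence due to Krattenthaler, Orsina and Papi [KOP].

We first fix the setting. Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$, with Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Write $\Delta\supset\Delta^+\supset\Pi$ for the roots, positive roots and simple roots, $\theta$ for the highest root, and $W$ for the Weyl group. Roots are linear forms on $V=\mathfrak h_{\mathbb R}$. An *ad-nilpotent ideal* is an ideal of $\mathfrak b$ contained in $\mathfrak n$.

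Fix $m\ge1$. Let $\mathbf i=(\mathfrak i_1\supseteq\dots\supseteq\mathfrak i_m)$ be a chain of ad-nilpotent ideals, and let $\Phi_r$ be the set of roots of $\mathfrak i_r$. Following Athanasiadis [A2], we call $\mathbf i$ *geometric* if, whenever $\alpha,\beta,\alpha+\beta\in\Delta^+$,

- $\alpha\in\Phi_r$ and $\beta\in\Phi_s$ imply $\alpha+\beta\in\Phi_{\min(r+s,m)}$;
- $\alpha\notin\Phi_r$, $\beta\notin\Phi_s$ and $r+s\le m$ imply $\alpha+\beta\notin\Phi_{r+s}$.

Let $\mathcal I_m$ be the set of geometric chains. The *class* of $\mathbf i$ is
$$n(\mathbf i)=\max\{r_1+\dots+r_p:\ [\cdots[\mathfrak i_{r_1},\mathfrak i_{r_2}],\dots,\mathfrak i_{r_p}]\ne0\},$$
with $n(\mathbf i)=0$ if $\mathfrak i_1=0$. Thus $\mathcal I_1$ is the set of all ad-nilpotent ideals, and there $n(\mathbf i)$ is the usual class of nilpotence.

Two extreme cases have long been understood uniformly. Peterson showed that there are $2^n$ ideals of class at most $1$ (see [K]). The total number of ideals was obtained uniformly by Cellini and Papi [CP], and that of chains by Athanasiadis [A1, A2]. For the classes in between, to our knowledge, only $m=1$ has been treated in all types, and only case by case. Type $A$ is settled in [OP, AKOP]. In [KOP], types $B$, $C$ and $D$ are settled by separate generating function computations, and the exceptional types by computer.

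We go beyond these results in three ways.

1. Theorem U gives the distribution of the class for every $\mathfrak g$ and every $m$. Neither its statement nor its proof uses the classification.
2. Theorems A.1, C.1, B.2 and D.2 give closed generating functions in the classical types for every $m$, with an extra variable counting generators. Their case $m=y=1$ is the enumeration in [KOP]. The count by generators was known for Abelian ideals [P], and without restriction on the class [P, A2].
3. Theorem C.2 supplies the bijection between type $C$ ideals and paths that is asked for in [KOP]. Theorems B.1 and D.1 express the class as a path statistic in types $B$ and $D$, where [KOP] reports that no relation with paths is known.

We do not address the refinement by dimension, or the question in [KOP] about non-crossing partitions.

Section 2 states the results. Section 3 translates the class into the geometry of alcoves, and Section 4 proves the uniform formula. Section 5 contains a lemma on paths, which Sections 6–8 apply to the classical types. Section 9 illustrates the uniform formula in exceptional types.

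Several ingredients come from earlier work. The encoding by lattice points is due to Cellini and Papi [CP], Panyushev [P], Sommers [S] and Athanasiadis [A2]. For $m=1$, Sulzgruber and Thiel [ST] expressed it by paths in types $B$, $C$ and $D$, and our encodings are variants of theirs. What we add is the control of the class. Zaslavsky's theorem was applied to the whole Catalan arrangement in [A1], and to Weyl cones of the Shi arrangement in [DS]. That ideal arrangements occur as localizations of Catalan arrangements is also noted in [R, Prop. 5.11].

## §2 The enumeration of ideals and of chains of ideals

We begin with the uniform formula. Put $\tilde\Pi=\Pi\cup\{-\theta\}$. Define the *marks* $a_\alpha$ by $\sum_{\alpha\in\tilde\Pi}a_\alpha\alpha=0$ and $a_{-\theta}=1$. A proper subset $J\subset\tilde\Pi$ is a base of the root system $\Delta_J=\Delta\cap\mathbb ZJ$. Let $\Delta_J^+$ and $\operatorname{ht}_J$ be the corresponding positive system and height, and let
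$$\nu_J=\#\{w\in W: wJ\subseteq\tilde\Pi\}.$$

A *labelling* is a map $s:J\to\mathbb Z$, extended linearly to $\mathbb ZJ$. It is *primitive* if $\sum_{\alpha\in J}a_\alpha s(\alpha)$ and the marks $a_\beta$, $\beta\in\tilde\Pi\setminus J$, have greatest common divisor $1$. Let $W_s$ be the group generated by the reflections in the roots $\alpha\in J$ with $s(\alpha)=0$. Finally, put $\|v\|=\max_{\alpha\in\Delta}\alpha(v)$ and
$$X_s=\{v\in V:\alpha(v)=s(\alpha)\text{ for all }\alpha\in J\},\qquad d(s)=\min_{v\in X_s}\|v\|.$$

**Theorem U.** *For every $\mathfrak g$ and every $m\ge1$,*
$$\sum_{\mathbf i\in\mathcal I_m}q^{n(\mathbf i)}=\sum_{J\subsetneq\tilde\Pi}\ \sum_{\substack{s:J\to\{0,\dots,m\}\\ \text{primitive}}}\frac{q^{\lfloor d(s)\rfloor}}{\nu_J\,|W_s|}\prod_{\substack{\alpha\in\Delta_J^+\setminus J\\ s(\alpha)\le m}}\frac{\operatorname{ht}_J\alpha}{\operatorname{ht}_J\alpha-1}.\tag{U}$$

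Like Theorems A.1 and C.1 of [KOP], this is a positive sum of products. For $J=\Pi$ one has $d(s)=s(\theta)$. In general $d(s)$ is the value of a linear program over the affine space $X_s$, which has dimension $n-|J|$. For computations in the classical types, the formulas below are much more efficient.

To $\mathbf i\in\mathcal I_m$ attach the polyhedron $R(\mathbf i)$ of all $v$ in the open dominant chamber such that, for $1\le r\le m$,
$$\alpha(v)>r\quad(\alpha\in\Phi_r),\qquad \alpha(v)<r\quad(\alpha\in\Delta^+\setminus\Phi_r).$$
Let $g(\mathbf i)$ be the number of $\alpha\in\Phi_m$ for which $\alpha=m$ is a wall of $R(\mathbf i)$. This is the Fuss–Narayana statistic of [A2]. For $m=1$ it is the number of minimal roots of $\Phi_1$, that is, the number of generators of the ideal. For $L\ge1$ put
$$N_L(y)=\sum_{\mathbf i\in\mathcal I_m,\ n(\mathbf i)<L}y^{g(\mathbf i)}.$$

Define polynomials $F_k,F_k^*$ in $x$ and $y$, equal to zero for $k<0$, by
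$$\sum_kF^*_kt^k=\frac1{1-t-x(y-1)t^m+xyt^{m+1}},\qquad F_k=F_k^*-x(y-1)F^*_{k-m}.\tag{2.1}$$
For $y=1$ both equal $\sum_{0\le j\le k/(m+1)}\binom{k-mj}{j}(-x)^j$. For $m=y=1$ they equal $x^{k/2}U_k(1/(2\sqrt x))$, where $U_k$ is the Chebyshev polynomial used in [KOP].

We record type $A$ for comparison. For $y=1$ it is closely related to the bounce paths of [AKOP] and [L].

**Theorem A.1.** *In type $A_n$, $N_L(y)$ is the coefficient of $x^{n+1}$ in $F_{L+m-1}/F_{L+m}$.*

Next come the results in type $C$.

**Theorem C.1.** *Put $a=\lfloor L/2\rfloor+\lfloor m/2\rfloor$ and $b=\lceil L/2\rceil+\lceil m/2\rceil-1$. In type $C_n$, $N_L(y)$ is the coefficient of $x^n$ in*
$$\frac{F_a^*F_b}{F_{L+m}}\quad(m\text{ odd}),\qquad\frac{F_aF_b^*}{F_{L+m}}\quad(m\text{ even}).$$

**Theorem C.2.** *In type $C_n$, the map constructed in Section 6 is a bijection from the ad-nilpotent ideals of class $K$ to the paths with $2n$ steps $\pm1$ that start at $0$, stay nonnegative and have maximum $K+1$.*

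For types $B$ and $D$ we use *$m$-paths*, whose steps are $U=+1$ and $D=-m$. For an integer $k$ write $\langle k\rangle=\max(k,-1-k)$. If the down-steps of a path start at heights $z_1,\dots,z_n$, in this order, with $n\ge2$, we call
$$\max_{i<j}\big(\langle z_i\rangle+|z_j|\big)\tag{2.2}$$
the *spread* of the path. For $0\le e\le m+1$ put
$$\begin{aligned}H_e={}&\frac{F_{\lfloor L/2\rfloor+m}F_{\lceil L/2\rceil+e-1}}{F_{L+m}}-F_{e-1}\\
&+x\sum_{\substack{r\ge1\\ L-m<2r\le L}}\frac{F_{r+m}}{F_{2r+m}}\left(\frac{F^*_{L-1}F_{r+e-1}}{F_{2r+m-1}}-F^*_{L+e-r-m-1}\right)\\
&+x\sum_{\substack{r\ge1\\ L-m\le2r<L}}\frac{F_{r+e}}{F_{2r+m+1}}\left(\frac{F^*_{L-1}F_{r+m}}{F_{2r+m}}-F^*_{L-r-1}\right).\end{aligned}\tag{2.3}$$
The two sums together have at most $m$ terms, so at most one in the case of ideals.

**Theorem B.1.** *In type $B_n$, $n\ge2$, there is an explicit bijection from $\mathcal I_m$ to the $m$-paths from $0$ to $0$ with $n$ down-steps. It carries class to spread.*

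**Theorem B.2.** *In type $B_n$, $n\ge2$, $N_L(y)$ is the coefficient of $x^n$ in $yH_0+(1-y)H_1$.*

**Theorem D.1.** *In type $D_n$, $n\ge4$, there is an explicit bijection from $\mathcal I_m$ to the $m$-paths with $n$ down-steps that start at $0$ and end at $-m$ or $-m-1$. It carries class to spread.*

**Theorem D.2.** *In type $D_n$, $n\ge4$, $N_L(y)$ is the coefficient of $x^n$ in*
$$H_m+H_{m+1}+xy(y-1)(H_0-H_1).$$

For instance, $m=1$ and $L=2$ give $1+11y+3y^2+y^3$ for the sixteen Abelian ideals of $D_4$. The path models also determine the typical class.

**Corollary 2.1.** *Fix $m$, and let $\mathbf i$ be uniformly distributed on $\mathcal I_m$ in type $B_n$, $C_n$ or $D_n$. For $t>0$,*
$$\lim_{n\to\infty}\mathbb P\Big(n(\mathbf i)\le2t\sqrt{m(m+1)n}\Big)=\sum_{j\in\mathbb Z}(-1)^j\exp(-2j^2t^2).$$

## §3 Chains of ideals, alcoves and lattice points

Let $\mathcal H$ be the arrangement of all hyperplanes $\alpha=k$ with $\alpha\in\Delta$ and $k\in\mathbb Z$. Its regions are the *alcoves*. The fundamental alcove $A$ is given by $\alpha>0$ for $\alpha\in\Pi$ and $\theta<1$. For an alcove $B$, let $k_\alpha(B)$ be the integer part of $\alpha$ on $B$. The *Catalan arrangement* $\mathcal C\subset\mathcal H$ consists of the hyperplanes with $|k|\le m$.

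A *floor* of a region or alcove is a wall that strictly separates it from the origin. It has a unique equation $\alpha=k$ with $k>0$, and $k$ is its *level*. We use the following theorem of Athanasiadis, with the convention $\Phi_0=\Delta^+$.

**Theorem 3.1** [A2, Section 3]. *The map $\mathbf i\mapsto R(\mathbf i)$ is a bijection from $\mathcal I_m$ to the dominant regions of $\mathcal C$. The region $R(\mathbf i)$ contains an alcove $B(\mathbf i)$ such that, for all $\alpha\in\Delta^+$,*
$$k_\alpha(B(\mathbf i))=\max\{r_1+\dots+r_p:\ \alpha=\beta_1+\dots+\beta_p,\ \beta_j\in\Phi_{r_j},\ 0\le r_j\le m\}.\tag{3.1}$$
*Moreover, $B(\mathbf i)$ and $R(\mathbf i)$ have the same floors.*

By (3.1) and the definition of $R(\mathbf i)$,
$$\alpha(v)>k_\alpha(B(\mathbf i))\qquad\text{for all }v\in R(\mathbf i),\ \alpha\in\Delta^+.\tag{3.2}$$

**Proposition 3.2.** *We have $n(\mathbf i)=k_\theta(B(\mathbf i))$. Moreover, $n(\mathbf i)<L$ if and only if $R(\mathbf i)$ meets $O_L=\{v:\|v\|<L\}$.*

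*Proof.* A nonzero bracket $[\cdots[\mathfrak i_{r_1},\mathfrak i_{r_2}],\dots,\mathfrak i_{r_p}]$ is an ad-nilpotent ideal, so it contains $\mathfrak g_\theta$. Hence $\theta$ has a decomposition as in (3.1) with these $r_j$.

Conversely, the summands of such a decomposition can be ordered so that all partial sums are roots [Bo, Ch. VI, §1, Prop. 19]. The corresponding bracket, with $\mathfrak i_0=\mathfrak n$, is then nonzero. Deleting the factors $\mathfrak i_0$ can only enlarge it. This proves the first claim.

The second claim follows from the first and (3.2), since $\|v\|=\theta(v)$ for dominant $v$. ∎

Write $\Pi=\{\alpha_1,\dots,\alpha_n\}$. For $z$ in the coroot lattice $Q^\vee$ put
$$\ell_0(z)=-1-\theta(z),\qquad\ell_i(z)=\alpha_i(z)\quad(1\le i\le n).$$
The bijection below is that of [CP, A2], up to sign. We need the description of the class that comes with it.

**Proposition 3.3.** *Send $\mathbf i$ to the unique $z\in Q^\vee$ for which $A+z$ is $W$-conjugate to $B(\mathbf i)$. This is a bijection from $\mathcal I_m$ to $\{z\in Q^\vee:\ell_i(z)\le m\text{ for }0\le i\le n\}$, and*
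$$n(\mathbf i)=\max_{\alpha\in\Delta^+}\langle\alpha(z)\rangle,\qquad g(\mathbf i)=\#\{i:\ell_i(z)=m\}.\tag{3.3}$$

*Proof.* The group $W\ltimes Q^\vee$ is simply transitive on alcoves. So each $W$-orbit of alcoves contains exactly one dominant alcove and exactly one alcove $A+z$.

The floors of $B(\mathbf i)$ have level at most $m$. If $B\subset R(\mathbf i)$ is any other alcove, some wall of $B$ separates it from $B(\mathbf i)$. This wall is not in $\mathcal C$, and by (3.2) it is a floor of $B$. So the alcoves $B(\mathbf i)$ are exactly the dominant alcoves with no floor of level greater than $m$.

With $\alpha_0=-\theta$, the alcove $A+z$ is given by $\alpha_i>\ell_i(z)$ for $0\le i\le n$. The levels of its floors are therefore the positive $\ell_i(z)$. Since $W$ preserves floors and levels, we obtain the bijection and the formula for $g$.

Finally, for $\alpha\in\Delta^+$ the integer parts of $\alpha$ and $-\alpha$ on $A+z$ are $\alpha(z)$ and $-1-\alpha(z)$. The largest of all these numbers is the integer part of $\|\cdot\|$ on $A+z$. By $W$-invariance of the norm, it equals $k_\theta(B(\mathbf i))=n(\mathbf i)$. ∎

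The inverse map is explicit. Move a point of $A+z$ by $W$ to a dominant point $v$, and put $\Phi_r=\{\alpha:\alpha(v)>r\}$.

## §4 Proof of the uniform formula

We count the regions of $\mathcal C$ that meet $O_L$. This requires a list of the flats of $\mathcal C$, where a *flat* is a nonempty intersection of hyperplanes, $V$ included.

Let $Q$ be the root lattice. For a flat $X$ of $\mathcal H$, let $\Lambda_X$ be the group of elements of $Q$ that take a constant integer value on $X$. Put $\Delta_X=\Delta\cap\Lambda_X$. This is a root system, and $X$ is determined by the values of its roots.

**Lemma 4.1.** *Let $J\subsetneq\tilde\Pi$ and $s:J\to\mathbb Z$.*

1. *$\Lambda_{X_s}=\mathbb ZJ$ if and only if $s$ is primitive.*
2. *For every flat $X$ of $\mathcal H$, the set $\Delta_X$ generates $\Lambda_X$, and each base of $\Delta_X$ is $W$-conjugate to a proper subset of $\tilde\Pi$.*
3. *$J$ is a base of $\Delta_{X_s}$ if and only if $s$ is primitive.*

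*Proof.* (1) Put $c=\gcd(a_\beta:\beta\in\tilde\Pi\setminus J)$ and $\sigma=\sum_{\alpha\in J}a_\alpha s(\alpha)$. The elements of $Q$ that are constant on $X_s$ form $Q\cap\mathbb RJ$, and $(Q\cap\mathbb RJ)/\mathbb ZJ$ is the torsion subgroup of $Q/\mathbb ZJ$.

The group $Q$ is generated by $\tilde\Pi$ subject to the single relation $\sum a_\alpha\alpha=0$. So this torsion subgroup is cyclic of order $c$, generated by
$$\gamma=-\frac1c\sum_{\beta\notin J}a_\beta\beta=\frac1c\sum_{\alpha\in J}a_\alpha\alpha.$$
On $X_s$ we have $\gamma=\sigma/c$. Hence $[\Lambda_{X_s}:\mathbb ZJ]=\gcd(c,\sigma)$.

(2) Choose $v\in X$ lying only on those hyperplanes of $\mathcal H$ that contain $X$. The assertion is invariant under $W\ltimes Q^\vee$, so we may assume $v\in\bar A$. Let $J'\subsetneq\tilde\Pi$ index the walls of $A$ through $v$. Near $v$, the alcove $A$ coincides with a chamber of the hyperplanes through $v$. Hence $J'$ is a base of $\Delta_X$.

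It follows that $X=X_{s'}$, where $s'$ is $0$ on $J'\cap\Pi$ and $s'(-\theta)=-1$ if $-\theta\in J'$. This labelling is primitive: if $-\theta\in J'$ then $\sigma=-1$, and otherwise $c=1$. By (1), $\Lambda_X=\mathbb ZJ'$. Every other base of $\Delta_X$ is conjugate to $J'$ under the Weyl group of $\Delta_X$.

(3) If $s$ is primitive, then $\Delta_{X_s}=\Delta_J$ by (1). If $J$ is a base of $\Delta_{X_s}$, then $\Lambda_{X_s}=\mathbb ZJ$ by (2), so $s$ is primitive by (1). ∎

**Lemma 4.2.** *If $f$ is a $W$-invariant function on the flats of $\mathcal C$, then*
$$\frac1{|W|}\sum_Xf(X)=\sum_{J\subsetneq\tilde\Pi}\ \sum_{\substack{s:J\to\{0,\dots,m\}\\ \text{primitive}}}\frac{f(X_s)}{\nu_J\,|W_s|}.$$

*Proof.* Consider the pairs $(X,S)$ in which $X$ is a flat of $\mathcal C$ and $S$ is a base of $\Delta_X$ whose elements are nonnegative on $X$.

For fixed $X$, these bases correspond to the chambers of $\Delta_X$ whose closure contains $X$. So they exist. If $S$ is one of them, their number is the order of the group generated by the reflections in the elements of $S$ that vanish on $X$.

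Every element of such an $S$ is at most $m$ on $X$. Indeed, $X$ is an intersection of hyperplanes of $\mathcal C$, so the roots of $\Delta_X$ with value in $[-m,m]$ span $\mathbb R\Delta_X$. An element of $S$ with value greater than $m$ would occur in the expansion of none of these roots.

Now let $w$ range over $W$, and let $(J,s)$ range as in the statement. By Lemma 4.1, the map $(w,J,s)\mapsto(wX_s,wJ)$ sends these triples onto the set of pairs $(X,S)$. The fibre over $(X,S)$ is indexed by the $w$ with $w^{-1}S\subseteq\tilde\Pi$. It has $\nu_J$ elements, for any $J$ occurring in it.

So each triple $(w,J,s)$ is one of exactly $\nu_J|W_s|$ triples that give the same flat. Summing $f(wX_s)/(\nu_J|W_s|)$ over all triples proves the lemma. ∎

Let $\mu(X)=\mu(V,X)$ be the Möbius function of the poset of flats, ordered by reverse inclusion. We quote two results.

- (Zaslavsky [Z].) The number of regions of a finite real arrangement that meet a nonempty open convex set $O$ is $\sum_{X\cap O\ne\emptyset}|\mu(X)|$.
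- (Abe, Barakat, Cuntz, Hoge and Terao [ABCHT, Thm. 1.1 and Cor. 1.4], proving a conjecture of Sommers and Tymoczko without the classification.) Let $I$ be a lower order ideal of positive roots, with $p_k$ roots of height $k$. The arrangement $\{\ker\alpha:\alpha\in I\}$ has characteristic polynomial $\prod_i(t-e_i)$, where the integers $e_i\ge0$ satisfy $\#\{i:e_i\ge k\}=p_k$ for $k\ge1$. For a reducible root system this applies component by component.

*Proof of Theorem U.* Both $\mathcal C$ and the open convex set $O_L$ are $W$-invariant, and each $W$-orbit of regions has $|W|$ elements, exactly one of them dominant. By Proposition 3.2 and Zaslavsky's theorem,
$$\#\{\mathbf i\in\mathcal I_m:n(\mathbf i)<L\}=\frac1{|W|}\sum_{X\cap O_L\ne\emptyset}|\mu(X)|.\tag{4.1}$$

Let $s:J\to\{0,\dots,m\}$ be primitive. The flat $X_s$ meets $O_L$ exactly when $\lfloor d(s)\rfloor<L$. By Lemma 4.1, the hyperplanes of $\mathcal C$ containing $X_s$ are the hyperplanes $\alpha=s(\alpha)$ with $\alpha$ in
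$$I=\{\alpha\in\Delta_J^+:s(\alpha)\le m\}.$$
Since $0\le s\le m$ on $J$, the set $I$ is a lower order ideal of $\Delta_J^+$ containing $J$. So $|\mu(X_s)|$ is the product of the $|J|$ nonzero numbers $e_i$ attached to $I$:
$$|\mu(X_s)|=\prod_ie_i=\prod_{k\ge2}\Big(\frac k{k-1}\Big)^{p_k}=\prod_{\alpha\in I\setminus J}\frac{\operatorname{ht}_J\alpha}{\operatorname{ht}_J\alpha-1}.$$

Apply Lemma 4.2 to (4.1). It shows that the coefficients of $q^0,\dots,q^{L-1}$ have the same sum on the two sides of (U). As $L$ is arbitrary, the two sides are equal. ∎

## §5 Paths in a strip

Record an $m$-path from $a$ to $b$ by the starting heights $z_1,\dots,z_n$ of its down-steps. For $n\ge1$, the integer sequences that arise are those with
$$z_1\ge a,\qquad z_i-z_{i+1}\le m\quad(1\le i<n),\qquad z_n-m\le b.\tag{5.1}$$
Equality means, respectively, that the path starts with $D$, that two down-steps are adjacent, and that the path ends with $D$. If $a\ge p$ and $b\le q$, the path stays in $[p,q]$ exactly when all $z_i$ lie in $[p+m,q]$.

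Let $dd(P)$ be the number of factors $DD$ in $P$. We give a path with $n$ down-steps the weight $x^ny^{dd(P)}$.

**Lemma 5.1.** *Let $a,b\in[p,q]$. The generating function of the $m$-paths from $a$ to $b$ inside $[p,q]$ is*
$$\frac{F_{a-p}F_{q-b}}{F_{q-p+1}}-F_{a-b-1}.\tag{5.2}$$
*If an initial step $D$ receives an extra factor $y$, it is*
$$\frac{F^*_{a-p}F_{q-b}}{F_{q-p+1}}-F^*_{a-b-1}.\tag{5.3}$$
*If instead a final step $D$ receives an extra factor $y$, it is*
$$\frac{F_{a-p}F^*_{q-b}}{F_{q-p+1}}-F^*_{a-b-1}.\tag{5.4}$$
*Formulas (5.2) and (5.3) also hold for $b=p-1$, where they vanish.*

*Proof.* Fix $b\in[p,q]$, and call the first two generating functions $G(a)$ and $G^*(a)$. Removing the first step gives, for $p\le a\le q$,
$$G(a)=\delta_{ab}+G(a+1)+xG^*(a-m),\qquad G^*(a)=\delta_{ab}+G(a+1)+xyG^*(a-m).$$
Here $G(q+1)=0$, and $G^*(a)=0$ for $a<p$. This system has a unique power series solution, by induction on the degree in $x$ and downward induction on $a$.

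By (2.1), for all integers $k$,
$$F_k=F_{k+1}+xF^*_{k-m}-\delta_{k,-1},\qquad F^*_k=F_{k+1}+xyF^*_{k-m}-\delta_{k,-1}.$$
Taking $k=a-p$ and $k=a-b-1$ shows that (5.2) and (5.3) satisfy the recurrences. They also satisfy the two boundary conditions, so they equal $G$ and $G^*$.

Reading the steps backwards gives a path from $-b$ to $-a$ inside $[-q,-p]$. Hence (5.4) follows from (5.3). The last assertion is immediate. ∎

## §6 Proofs in types $A$ and $C$

*Proof of Theorem A.1.* Here $Q^\vee=\{z\in\mathbb Z^{n+1}:\sum z_i=0\}$, with $\ell_i=z_i-z_{i+1}$ and $\ell_0=z_{n+1}-z_1-1$. The class is $\max_{i<j}\langle z_i-z_j\rangle$. These expressions make sense on all of $\mathbb Z^{n+1}$.

The bijection $z\mapsto(z_2,\dots,z_{n+1},z_1+1)$ permutes the $\ell_i$. It preserves the class, because $\langle k\rangle=\langle-1-k\rangle$. It raises the coordinate sum by $1$, so each orbit meets $Q^\vee$ once.

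Each orbit also contains exactly one $z$ with $z_1=0$ and all $z_i\le0$. To see this, extend $z$ to a doubly infinite sequence by $z_{i+n+1}=z_i+1$. The required window of length $n+1$ is the one just before the first positive term.

For these representatives $\ell_0<0$, and the class is $\max_i(-z_i)$. By Proposition 3.3 and (5.1), the chains of class less than $L$ correspond to the paths from $0$ to $0$ inside $[1-L-m,0]$ with $n+1$ down-steps, and $g=dd$. Now apply (5.2). ∎

*Proof of Theorem C.1.* Here $Q^\vee=\mathbb Z^n$, with $\ell_0=-1-2z_1$, $\ell_i=z_i-z_{i+1}$ for $0<i<n$, and $\ell_n=2z_n$. The conditions $\ell_i\le m$ are (5.1) with both endpoints equal to $-\lceil m/2\rceil$.

We have $\ell_0=m$ exactly when $m$ is odd and the path starts with $D$. We have $\ell_n=m$ exactly when $m$ is even and the path ends with $D$.

The long roots satisfy $\langle2z_i\rangle<L$ exactly when
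$$-\lfloor L/2\rfloor\le z_i\le\lceil L/2\rceil-1\quad\text{for all }i.\tag{6.1}$$
Since $\langle k\rangle=|k+\frac12|-\frac12$, we have
$$\max\big(\langle z_i+z_j\rangle,\langle z_i-z_j\rangle\big)=\langle z_i\rangle+|z_j|.\tag{6.2}$$
Under (6.1), this is at most $\lceil L/2\rceil-1+\lfloor L/2\rfloor<L$. So the class is less than $L$ exactly when the path stays in $[-\lfloor L/2\rfloor-m,\lceil L/2\rceil-1]$. Apply (5.3) for odd $m$ and (5.4) for even $m$. ∎

For Theorem C.2 we take $m=1$. Let $\mathcal B$ be the set of paths of any length from $0$ to $0$ or $1$. The *width* of such a path is the least $L\ge0$ for which it stays in $[-\lfloor L/2\rfloor,\lceil L/2\rceil]$. Let $\mathcal M$ be the set of nonnegative paths starting at $0$.

The numerical content of the next lemma is due to Cigler [C]. Bijections for a fixed strip were given by Gu and Prodinger [GP] and by Dershowitz [D]. We need one map that serves all strips at once.

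**Lemma 6.1.** *There is an explicit length-preserving bijection $\Psi:\mathcal B\to\mathcal M$ that carries width to maximum.*

*Proof.* Regard paths as words, and let $P^\circ$ be $P$ with $U$ and $D$ exchanged. The empty path is sent to itself. Let $P\in\mathcal B$ have width $L\ge1$.

If $L=2r$, write $P=P_1P_2P_3$, where $P_1$ ends at the first visit to $-r$ and $P_2$ ends at the next visit to $0$. Put
$$\Psi(P)=P_2\,P_1^\circ\,\Psi(P_3)^\circ.$$

If $L=2r+1$, write $P=P_1P_2P_3$, where $P_1$ ends at the first visit to $r+1$ and $P_2$ ends at the first visit to $1$ from that moment on. (So $P_2$ is empty if $r=0$.) Put
$$\Psi(P)=P_2^\circ\,P_1\,\Psi(P_3^\circ)^\circ.$$

In both cases, as $P$ runs over the paths of width $L$, the three factors of $\Psi(P)$ vary independently, as follows.

- The first runs over the nonnegative paths from $0$ that stop on first reaching $r$.
- The second runs over the nonnegative paths from $r$ that stop on first reaching $L$.
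- In the third, the argument of $\Psi$ runs over the elements of $\mathcal B$ of width at most $L$. By induction on the length, the third factor runs over all paths from $L$ inside $[0,L]$.

Every element of $\mathcal M$ with maximum $L$ has exactly one factorization of this form. ∎

*Proof of Theorem C.2.* Raise the paths in the proof of Theorem C.1 by one unit. The ideals of class $K$ then correspond to the elements of $\mathcal B$ of length $2n$ and width $K+1$. Compose this correspondence with $\Psi$. ∎

## §7 Proofs in type $B$

*Proof of Theorem B.1.* Here $Q^\vee$ consists of the $z\in\mathbb Z^n$ with even sum. We have $\ell_0=-1-z_1-z_2$, $\ell_i=z_i-z_{i+1}$ for $0<i<n$, and $\ell_n=z_n$.

By (6.2), the long roots contribute the expression (2.2) to the maximum in (3.3). The short roots contribute nothing larger, because $n\ge2$ and $0\le\langle k\rangle\le|k|$. So the class equals (2.2).

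The involution $z_1\mapsto-1-z_1$ of $\mathbb Z^n$ changes the parity of the sum. It exchanges $\ell_0$ and $\ell_1$, and it fixes the other $\ell_i$ and (2.2). Applying it whenever $z_1<0$, we replace $Q^\vee$ by $\{z\in\mathbb Z^n:z_1\ge0\}$.

On this set $\ell_0<\ell_1$, so $\ell_0$ affects neither the inequalities nor $g$. The remaining conditions are (5.1) with $a=b=0$. This is the required bijection. Under it, $g=dd+1$ if the path ends with $D$, and $g=dd$ otherwise. ∎

The enumeration in types $B$ and $D$ rests on the next result.

**Proposition 7.1.** *Let $n\ge2$ and $0\le e\le m+1$. The coefficient of $x^n$ in $H_e$ is $\sum y^{dd(P)}$, summed over the $m$-paths $P$ from $0$ to $-e$ with $n$ down-steps and spread less than $L$.*

*Proof.* Call an entry $z_i$ *large* if it violates (6.1). We claim that the paths of spread less than $L$ are exactly those in the following disjoint cases.

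*Case 1.* No entry is large.

*Case 2.* Some entry equals $L-r$, with $1\le r\le L/2$. The earlier entries lie in $[-r,r-1]$, and the later ones in $[-r+1,r-1]$.

*Case 3.* Some entry equals $r-L$, with $1\le r<L/2$. The earlier entries lie in $[-r,r-1]$, and the later ones in $[-r,r]$.

As noted after (6.2), two entries that are not large always satisfy $\langle z_i\rangle+|z_j|<L$. A large entry has the form $L-r$ with $r\le L/2$, or $r-L$ with $r<L/2$. The inequalities that involve it say exactly that the other entries lie in the stated intervals.

These conditions force $r\ge1$. In Case 2 this is because $n\ge2$. In Case 3 it is because a negative entry cannot come first. The intervals contain no large values, so the large entry is unique and all remaining inequalities hold. This proves the claim.

*The enumeration in Case 1.* These are the paths inside $[-\lfloor L/2\rfloor-m,\lceil L/2\rceil-1]$. Formula (5.2) gives the first line of (2.3).

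*The enumeration in Case 2.* The path factors uniquely as $P'\,U^{L-2r+1}D\,P''$, where the displayed $D$ starts at $L-r$. Here $P'$ goes from $0$ to $r-1$ inside $[-r-m,r-1]$. By (5.2) it contributes $F_{r+m}/F_{2r+m}$. The displayed $D$ is preceded by $U$ and contributes $x$.

The path $P''$ goes from $L-r-m$ to $-e$, and its down-steps start in $[-r+1,r-1]$. This is impossible unless $L-r-m\le r-1$, that is, $L-m<2r$. In that case $P''$ is any path with these endpoints inside $[-r+1-m,r-1]$, and an initial $D$ creates an extra factor $DD$. By (5.3) it contributes
$$\frac{F^*_{L-1}F_{r+e-1}}{F_{2r+m-1}}-F^*_{L+e-r-m-1}.$$
This gives the second line of (2.3).

*The enumeration in Case 3.* The large down-step ends at $r-L-m$, which is below $-r-m$. Later down-steps start at height at least $-r$, and the endpoint satisfies $-e\ge-r-m$. So the path factors uniquely as $P'\,DU^{L-2r}\,P''$, where the displayed $D$ starts at $r-L$.

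Here $P''$ goes from $-r-m$ to $-e$ inside $[-r-m,r]$. By (5.2) it contributes $F_{r+e}/F_{2r+m+1}$. The path $P'$ goes from $0$ to $r-L$ inside $[-r-m,r-1]$, which requires $L-m\le2r$. A final $D$ in $P'$ creates an extra factor $DD$. By (5.4), $P'$ contributes
$$\frac{F_{r+m}F^*_{L-1}}{F_{2r+m}}-F^*_{L-r-1}.$$
Together with the factor $x$ for the displayed $D$, this gives the third line of (2.3). ∎

*Proof of Theorem B.2.* Deleting a final $U$ turns a path ending at $0$ into an arbitrary path ending at $-1$, with the same sequence $z$. So, among the paths from $0$ to $0$ of spread less than $L$, those ending with $U$ are counted by $H_1$, and those ending with $D$ by $H_0-H_1$. By the description of $g$ above, $N_L(y)$ is the coefficient of $x^n$ in $H_1+y(H_0-H_1)$. ∎

## §8 Proofs in type $D$

*Proof of Theorem D.1.* The lattice $Q^\vee$ and the functions $\ell_0,\dots,\ell_{n-1}$ are as in type $B$, while $\ell_n=z_{n-1}+z_n$. By (6.2), the class is again (2.2). As in Section 7, we pass to the integer vectors with $z_1\ge0$ and discard $\ell_0$. The conditions on $\ell_{n-1}$ and $\ell_n$ combine to $z_{n-1}+|z_n|\le m$.

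By (5.1), the admissible vectors with $z_n\le0$ are the sequences of the paths from $0$ to $-m$. Those with $z_n>0$ become, when $z_n$ is replaced by $-z_n$, the sequences of the paths from $0$ to $-m-1$. This replacement does not change (2.2). ∎

*Proof of Theorem D.2.* Under this bijection $g=dd$, unless $\ell_{n-1}=\ell_n=m$, in which case $g=dd+1$. The exception means that $z_{n-1}=m$ and $z_n=0$. Equivalently, the path is $P'D$, where $P'$ goes from $0$ to $0$ and ends with $D$.

Appending the entry $0$ to a sequence of length at least two does not change its spread. So the exceptional paths are counted by $xy(H_0-H_1)$. We add $y-1$ times this series to $H_m+H_{m+1}$. ∎

*Proof of Corollary 2.1.* Let $z$ be the sequence of the path attached to $\mathbf i$, and put $M=\max|z_i|$. In type $C$ the class is $\max\langle2z_i\rangle$, which is $2M-1$ or $2M$.

In types $B$ and $D$ the class is at most $2M$. Suppose $M>m$. If $z_i=M$, then $i<n$ and $z_{i+1}\ge M-m$. If $z_i=-M$, then $i>1$ and $z_{i-1}\le m-M$. In either case the class is at least $2M-m-1$.

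So in all three types the class is twice the largest absolute height of the path, up to an error bounded in terms of $m$.

Given its endpoint, the path is a uniformly random ordering of $n$ steps $-m$ and $mn+O(1)$ steps $+1$. Divide the steps by $\sqrt{m(m+1)n}$. Their sum and their largest modulus then tend to $0$, and the sum of their squares tends to $1$. Under these conditions the partial sum process converges to the Brownian bridge [Bi, §24]. The maximum modulus of the bridge has the distribution function in the statement [Bi, §11]. ∎

## §9 The exceptional types

Theorem U covers these types with no further argument. We give two examples, which can be compared with the computer data in [KOP, Table 1].

In $G_2$, let $\alpha$ and $\beta$ be the short and long simple roots, and put $\gamma=-\theta$. Their marks are $3,2,1$. Write $a,b,c$ for their labels.

| $J$ | $\nu_J$ | $s$ is primitive | $d(s)$ | contribution for $m=1$ |
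|---|---|---|---|---|
| $\emptyset$ | 12 | always | $0$ | $1/12$ |
| $\{\alpha\}$ | 2 | always | $3a/2$ | $1/4+q/2$ |
| $\{\beta\}$ | 4 | always | $b$ | $1/8+q/4$ |
| $\{\gamma\}$ | 4 | always | $c$ | $1/8+q/4$ |
| $\{\alpha,\beta\}$ | 1 | always | $3a+2b$ | $5/12+2q^2+q^3+q^5$ |
| $\{\alpha,\gamma\}$ | 1 | if $a+c$ is odd | $\max(c,(3a+c)/2)$ | $q$ |
| $\{\beta,\gamma\}$ | 2 | if $b\not\equiv c\pmod 3$ | $b+c$ | $q$ |

The total is $1+3q+2q^2+q^3+q^5$, as in [KOP]. For $m=2$ the same data give
$$1+3q+5q^2+4q^3+2q^4+2q^5+q^6+q^7+q^8+q^{10}.$$

In $E_8$, normalize the roots to have squared length $2$. Any $J\ne\Pi$ lies in a maximal proper subset $J'\ne\Pi$ of $\tilde\Pi$. Extending $s$ by zero to $J'$ gives a point $v\in X_s$. Since the fundamental weights of $\Delta_{J'}$ have nonnegative inner products, $|v|\le m|\rho_{J'}|$, where $\rho_{J'}$ is their sum. The largest of the eight values of $|\rho_{J'}|^2$ is $200$, attained for $E_7+A_1$. Hence $d(s)\le20m$ by the Cauchy–Schwarz inequality.

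So for $K>20m$ only $J=\Pi$ contributes to (U), and $\nu_\Pi=1$. The number of chains of class $K$ is then
$$\sum_{\substack{s:\Pi\to\{0,\dots,m\}\\ s(\theta)=K}}\frac1{|W_s|}\prod_{\substack{\alpha\in\Delta^+\setminus\Pi\\ s(\alpha)\le m}}\frac{\operatorname{ht}\alpha}{\operatorname{ht}\alpha-1}.$$
For $m=1$ and $K=29,28,\dots,22$, this sum has at most eight terms. It gives $1,0,2,3,5,7,14,18$, in agreement with [KOP].
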